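# A short proof of the Basmajian–Mondal theorem on filling curves and their optimal metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basmajian and Mondal constructed pairs of filling curves with the same self-intersection number $k$ whose minimal hyperbolic lengths have orders $\log k$ and $\sqrt k$. The optimal metrics of the first family pinch exactly one curve, and those of the second stay in a compact part of moduli space. We give a short proof by multiplying $2\times2$ matrices. It also determines the first minimal length up to an additive constant, and the rate of pinching.

## 1. The theorem

Let $\Sigma$ be a closed oriented surface of genus at least $2$, with Teichmüller space $\mathcal T$. Curves are nontrivial free homotopy classes. We write $\ell_\sigma(X)$ for the geodesic length of a curve $\sigma$ on $X\in\mathcal T$, and $i(\sigma)$ for its self-intersection number. Two curves *cross* if their geometric intersection number is positive. A curve is *filling* if it crosses every simple curve.

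For filling $\sigma$, the function $\ell_\sigma$ attains its infimum $m_\sigma$ at a unique point $X_\sigma\in\mathcal T$, the *optimal metric* [K, W].

**Theorem.** *Let $\eta$ be any separating simple curve and $\gamma$ any filling curve on $\Sigma$. There are a constant $C$, an infinite set $\mathcal K\subset\mathbb N$ and, for each $k\in\mathcal K$, primitive filling curves $\alpha_k,\beta_k$ with $i(\alpha_k)=i(\beta_k)=k$, such that:*

1. *$|m_{\alpha_k}-4\log k|\le C$ and $m_{\beta_k}\ge \sqrt k/C$.*
2. *On $X_{\alpha_k}$ we have $1/(Ck)\le\ell_\eta\le C/k$, and every other simple closed geodesic has length at least $1/C$. Thus the $X_{\alpha_k}$ tend to the boundary stratum of moduli space where exactly $\eta$ is pinched.*
3. *The $X_{\beta_k}$ stay in a compact part of moduli space, and*
$$\liminf_{k\to\infty}\operatorname{sys}(X_{\beta_k})\ge 2\operatorname{arcsinh}\frac1{\sinh(m_\gamma/2)}.$$

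*Curves $\alpha_k$ with these properties exist for every sufficiently large integer $k$.*

### Previous work

This statement contains Theorem A of Basmajian and Mondal [BM], including the systole bounds of its detailed form, their Theorem 5.1. They take a filling curve $\gamma_0$ with $2g-1$ double points, where $g$ is the genus, and a particular $\eta$ meeting it twice. They then study the curves $\eta^m\gamma_0^n$ and obtain
$$2\log k-O(1)\le m_{\alpha_k}\le6\log k+O(1).$$
I know of no other proof of their theorem. The sequel [BMP] quotes these examples and improves a different result of [BM], on the growth of the inf spectrum.

The orders $\log k$ and $\sqrt k$ are the extreme possibilities, by [Ba] and [AGPS, AS]. Gaster [G] gives general lower bounds for $m_\sigma$, and Sapir [S] gives general criteria for a curve to be short on $X_\sigma$. None of these results is used below.

### What is new

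The main contribution is the proof. The argument of [BM] uses explicit polygon gluings, a count of double points from local pictures, estimates for orthogeodesics and for winding in collars, and a piecewise geodesic comparison curve. It then analyses the thick and thin parts separately. None of these steps is needed here.

- One trace formula shows that $\alpha_k$ fills, estimates $m_{\alpha_k}$, and identifies the short curves of $X_{\alpha_k}$ (Lemma 1).
- The self-intersection numbers are matched without being computed, because a monotonicity argument shows that the first family takes every large value (Lemma 2).
- The second family then needs only a crude quadratic bound and a second trace formula (Lemma 3).

The estimate $4\log k+O(1)$, the rate $\ell_\eta\asymp1/k$, and the free choice of $\eta$ and $\gamma$ go beyond what is proved in [BM]. Their construction gives an explicit set $\mathcal K$ and ours does not; Theorem A asks only that $\mathcal K$ be infinite.

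Two ideas are taken from [BM]: winding many times around either a separating curve or a filling curve, and comparing $X_{\beta_k}$ with $X_\gamma$. Computing lengths by traces, and intersections by linked endpoints at infinity, is classical.

## 2. Standard facts

Besides the connectedness of $\mathcal T$, we use the following textbook facts; see [Bu, FM], and [FHS] for (G).

**(T) Traces.** If $M\in \mathrm{SL}_2(\mathbb R)$ represents the holonomy of $\sigma$, then $|\operatorname{tr}M|=2\cosh(\ell_\sigma/2)$. In particular $e^{\ell_\sigma/2}\le|\operatorname{tr}M|\le2e^{\ell_\sigma/2}$.

**(G) Geodesics.** Primitive closed geodesics realize intersection and self-intersection numbers, where a multiple point is counted once for each pair of branches.

**(C) Collar inequality.** If $\sigma$ crosses a simple curve $\delta$, then $\sinh(\ell_\sigma/2)\sinh(\ell_\delta/2)>1$.

**(P) Pinching.** A simple curve $\delta$ can be given any length in $(0,1]$ while each fixed curve not crossing $\delta$ keeps bounded length. To do so, put $\delta$ in a pants decomposition and fix all other Fenchel–Nielsen coordinates; the adjacent pants converge to cusped pants as $\ell_\delta\to0$.

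**(M) Mumford compactness.** For $\varepsilon>0$, the set $\{\operatorname{sys}\ge\varepsilon\}$ is compact in moduli space.

The systole is realized by a simple curve. So (C) and (P) give a criterion for filling:

**(F)** *A curve $\sigma$ fills if and only if the systole is bounded away from $0$ on every sublevel set of $\ell_\sigma$.*

Below, $C$ and the constants in $O(\cdot)$ depend only on the fixed curves, and $C$ may change from line to line.

## 3. The short curves

Orient $\eta$ and put the base point on it. Let $\Sigma_1$ and $\Sigma_2$ be the subsurfaces to its right and left. Choose $u\in\pi_1(\Sigma_1)$ and $v\in\pi_1(\Sigma_2)$ that fill these subsurfaces, meaning that they cross all of their nonperipheral simple curves. (Such curves are well known to exist; see also the remark in Section 4.) Then $u,v\notin\langle\eta\rangle$, and

$$\text{every simple curve other than }\eta\text{ crosses }\eta,\ u\text{ or }v.\tag{1}$$

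Define
$$x_n=\eta^nuv\qquad(n\ge1).$$

Given $X\in\mathcal T$, put $t=\ell_\eta(X)$. Normalize the holonomy in the upper half-plane so that $\eta$ acts by $A=\operatorname{diag}(e^{t/2},e^{-t/2})$, that is, by $z\mapsto e^tz$. Let $U,V\in\mathrm{SL}_2(\mathbb R)$ represent $u,v$. Let $J_-=[-\infty,0]$ and $J_+=[0,\infty]$, viewed as closed arcs of the circle at infinity.

The lift of $\Sigma_1$ bordering the imaginary axis is invariant under $\pi_1(\Sigma_1)$. Its complementary half-planes are bounded by distinct lifts of $\eta$, so their closures are disjoint, also at infinity. One of them is $\{\operatorname{Re}z<0\}$, with stabilizer $\langle\eta\rangle$. Hence $U^{\pm1}$ moves this half-plane to another one. The same applies to $V$ on the other side, so

$$U^{\pm1}(J_-)\subset(0,\infty),\qquad V^{\pm1}(J_+)\subset(-\infty,0).\tag{2}$$

Evaluating (2) at $0$ and $\infty$ determines the signs of the matrix entries. After multiplying by $-1$ if necessary,
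$$U=\begin{pmatrix}a&-b\\c&-d\end{pmatrix},\qquad V=\begin{pmatrix}a'&b'\\-c'&-d'\end{pmatrix},$$
where all eight letters are positive, $bc=1+ad$ and $b'c'=1+a'd'$. Therefore $UV$ has positive entries, and

$$2\cosh(\ell_{x_n}/2)=\operatorname{tr}(A^nUV)=e^{nt/2}(aa'+bc')+e^{-nt/2}(dd'+cb').\tag{3}$$

The normalization is unique up to diagonal conjugation. So $a,d,a',d'$ are well-defined continuous functions on $\mathcal T$.

**Lemma 1.** *For large $n$, the curve $x_n$ fills and $m_{x_n}=4\log n+O(1)$. On $X_{x_n}$ we have $1/C\le n\ell_\eta\le C$, and all other simple curves have length at least $1/C$.*

*Proof.* **A lower bound on all of $\mathcal T$.** For every integer $j$, the trace
$$\operatorname{tr}(A^jU)=e^{jt/2}a-e^{-jt/2}d$$
is nonzero, by (T). So the continuous function $t^{-1}\log(d/a)$ never takes an integer value. Since $\mathcal T$ is connected, this function is bounded. The same holds for $t^{-1}\log(d'/a')$.

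Let $N\ge 1$ bound both functions in absolute value. Then
$$e^{\ell_u/2}\le|a-d|\le a\,(e^{Nt}-1)\le a\,Nt\,e^{Nt},$$
and likewise $e^{\ell_v/2}\le a'Nt\,e^{Nt}$. Keeping only the term $e^{nt/2}aa'$ in (3), we get
$$\ell_{x_n}\ge\ell_u+\ell_v+(n-4N)t-4\log t-C.$$
Put $f(x)=x/2-4\log x$. For $n\ge8N$ it follows that, everywhere on $\mathcal T$,

$$\ell_{x_n}-4\log n\ \ge\ \ell_u+\ell_v+f(nt)-C.\tag{4}$$

**An upper bound at one point.** By (P), we can take $t=1/n$ while keeping the lengths of $u,\eta u,v,\eta v$ bounded independently of $n$. The identities
$$2a\sinh(t/2)=\operatorname{tr}(AU)-e^{-t/2}\operatorname{tr}U,\qquad d=a-\operatorname{tr}U$$
give $a,d=O(n)$, and so $bc=1+ad=O(n^2)$. The same bounds hold for the primed entries.

Twisting along $\eta$ leaves $A$ and $U$ unchanged and conjugates $V$ by an arbitrary dilation $z\mapsto e^\tau z$. This multiplies $b'$ by $e^\tau$ and $c'$ by $e^{-\tau}$. Choose the twist so that $bc'=cb'$. Both products then equal $\sqrt{bc\cdot b'c'}=O(n^2)$. Since $nt=1$, the right side of (3) is $O(n^2)$. Thus

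$$m_{x_n}\le4\log n+C.\tag{5}$$

**Conclusion.** The function $f$ is bounded below and tends to $+\infty$ at both ends of $(0,\infty)$. So any upper bound on the left side of (4) bounds $\ell_u$ and $\ell_v$, and confines $nt$ to a compact subset of $(0,\infty)$. In particular it bounds $t$ above. By (1) and (C), it then gives a positive lower bound for the lengths of all simple curves other than $\eta$.

Apply this first to a sublevel set of $\ell_{x_n}$, with $n\ge8N$ fixed. The systole is bounded away from $0$ there, so $x_n$ fills by (F). Now apply it at $X_{x_n}$, where (5) bounds the left side of (4) independently of $n$. This gives the claims about $X_{x_n}$. Finally, (4) and (5) give $m_{x_n}=4\log n+O(1)$. ∎

**Lemma 2.** *The curves $x_n$ are primitive, and there is an integer $\kappa$ such that $i(x_n)=n+\kappa$ for all large $n$.*

*Proof.* Fix one metric $X$. The matrix $W=A^nUV$ has positive entries. So its axis $L$ runs from a repelling fixed point $\xi_-<0$ to an attracting fixed point $\xi_+>0$, and $x_n$ crosses $\eta$. The curve $x_n=(\eta^nu)v$ also has a representative meeting $\eta$ only twice. Intersection numbers with the separating curve $\eta$ are even. Hence the geodesic $x_n$ meets $\eta$ exactly twice, and it is not a proper power.

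It now suffices to show that the integer sequence $i(x_n)-n$ is nonincreasing and bounded below.

**Nonincreasing.** Take as base point the projection of the point where $L$ meets the axis of $A$. There $A$ and $W$ are represented by the closed geodesics $\eta$ and $x_n$, so their concatenation represents $x_{n+1}$. The union of the two geodesics has $i(x_n)+2$ crossings. Concatenating them smooths one of these crossings, respecting orientations. So $i(x_{n+1})\le i(x_n)+1$.

**Bounded below.** At each self-crossing of $x_n$, exactly one of the two branches crosses the other from right to left. So $i(x_n)$ is the number of $\langle W\rangle$-orbits of lifts of $x_n$ that cross $L$ in a prescribed direction. We exhibit $n-O(1)$ such orbits.

Since $\xi_-=W^{-1}\xi_-$ and $A$ preserves $J_-$, we have
$$\xi_-\in V^{-1}U^{-1}(J_-),\qquad V\xi_-\in U^{-1}(J_-),\qquad V\xi_+\in V(J_+).$$
These three compact intervals do not depend on $n$. By (2), the middle one lies in $(0,\infty)$ and the other two lie in $(-\infty,0)$. Also $W(0)=e^{nt}\,UV(0)$, with $UV(0)>0$. So there is $j_0$, independent of $n$, such that
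$$e^{jt}V\xi_+<\xi_-<0<e^{jt}V\xi_-<W(0)<\xi_+\qquad\text{for }j_0\le j\le n-j_0.$$

For these $j$, the lift $A^jVL$ starts inside the interval $(\xi_-,\xi_+)$ and ends outside its closure. All these lifts therefore cross $L$ in the same direction. Their starting points are distinct and lie in $[0,W(0))$, a fundamental domain for $\langle W\rangle$ on $(\xi_-,\xi_+)$. So they lie in distinct orbits, and $i(x_n)\ge n-2j_0$. ∎

## 4. The long curves

**Lemma 3.** *There are primitive filling curves $y_n$, $n\ge1$, such that*
$$m_{y_n}\ge n\,m_\gamma,\qquad \ell_\gamma(X_{y_n})\le m_\gamma+C/n,\qquad i(y_n)\le Cn^2,\qquad i(y_n)\to\infty.$$

*Proof.* Since $H_1(\Sigma)$ has rank greater than $1$, there are a homomorphism $\phi:\pi_1(\Sigma)\to\mathbb Z$ and an element $h$ with $\phi(\gamma)=0$ and $\phi(h)=1$. Conjugate $h$ by a high power of an element sharing no fixed point with $\gamma$ or $h$. Then both fixed points of $h$ lie strictly on one side of the axis of $\gamma$. This holds for every $X$, because the cyclic order of fixed points does not depend on $X$.

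Normalize the holonomy so that $\gamma$ acts by $\operatorname{diag}(e^{\ell_\gamma/2},e^{-\ell_\gamma/2})$. Let $h$ act by $\begin{pmatrix}p&q\\r&s\end{pmatrix}$, with $p+s>2$. The fixed points of $h$ have the same sign, and their sum is $(p-s)/r$. So the continuous function $p-s$ never vanishes on $\mathcal T$. Replacing $h$ by $h^{-1}$ exchanges $p$ and $s$, so we may assume that $p>s$ everywhere.

Define
$$y_n=\gamma^nh.$$
It is primitive because $\phi(y_n)=\pm1$. Its trace gives

$$2\cosh(\ell_{y_n}/2)=(p+s)\cosh(n\ell_\gamma/2)+(p-s)\sinh(n\ell_\gamma/2).\tag{6}$$

Hence $\ell_{y_n}\ge n\ell_\gamma$ on all of $\mathcal T$, and $y_n$ fills by (F). Evaluating (6) at the fixed metric $X_\gamma$ gives the last inequality in the chain
$$n\,m_\gamma\le n\,\ell_\gamma(X_{y_n})\le m_{y_n}\le\ell_{y_n}(X_\gamma)\le n\,m_\gamma+C.$$
This proves the first two claims.

On $X_\gamma$, cut the geodesic $y_n$ into $O(n)$ arcs shorter than half the systole. Each arc is embedded, and any two cross at most once. So $i(y_n)\le Cn^2$.

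A filling curve in minimal position with $k$ double points is a four-valent graph with $k$ vertices whose complementary regions are discs. For each $k$ there are only finitely many such curves up to homeomorphism, and hence only finitely many values of $m_\sigma$. Since $m_{y_n}\to\infty$, it follows that $i(y_n)\to\infty$. ∎

**Remark.** Formula (6) also produces the curves $u$ and $v$ of Section 3. Its derivation applies to any two nontrivial elements $\gamma,h$ of $\pi_1(\Sigma_j)$, after conjugating $h$ within that group and possibly inverting it. For $n=1$ it gives $\ell_{\gamma h}\ge\max(\ell_\gamma,\ell_h)$ on $\mathcal T$. By induction, some single element of $\pi_1(\Sigma_j)$ is everywhere at least as long as each member of a finite system of simple curves filling $\Sigma_j$. By (C) and (P), that element fills $\Sigma_j$.

## 5. Proof of the theorem

For every sufficiently large integer $k$, put $\alpha_k=x_{k-\kappa}$. By Lemma 2, it is primitive and $i(\alpha_k)=k$. By Lemma 1, it fills, satisfies $m_{\alpha_k}=4\log k+O(1)$, and satisfies part 2.

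Let $\mathcal K$ be the set of sufficiently large values taken by the sequence $i(y_n)$. It is infinite by Lemma 3. For $k\in\mathcal K$, choose $n$ with $i(y_n)=k$ and put $\beta_k=y_n$. Since $k\le Cn^2$, Lemma 3 gives
$$m_{\beta_k}\ge\sqrt k/C,\qquad \ell_\gamma(X_{\beta_k})\le m_\gamma+C/\sqrt k.$$
The first inequality completes part 1. Since $\gamma$ crosses every simple curve, the second inequality and (C) give
$$\operatorname{sys}(X_{\beta_k})\ge2\operatorname{arcsinh}\frac1{\sinh\big((m_\gamma+C/\sqrt k)/2\big)}.$$
Together with (M), this proves part 3. ∎
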